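\documentclass{amsart}
\usepackage{amssymb}
\input xy
\xyoption{all}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[Descent of formal smoothness and of higher homology]{Descent of formal smoothness and of higher Andr\'e--Quillen homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Majadas' descent theorem for formal smoothness, stated with the derived tensor product, needs neither Tor-independence nor noetherian hypotheses, and that its finite flat dimension condition can be tested on any nonzero finite module. We then determine exactly the degrees $n$ of Andr\'e--Quillen homology in which this theorem holds: the odd $n$ in residue characteristic $0$, the odd $n<2p$ in characteristic $p>2$, and $n\le 3$ in characteristic $2$. In every other positive degree it fails even for a flat homomorphism. As an application, a homomorphism of noetherian rings of characteristic $p$ is regular as soon as its relative Frobenius has finite flat dimension.
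\end{abstract}

\maketitle

In this paper we study a commutative square of local homomorphisms of local rings
\begin{equation}\tag{$*$}
\vcenter{\xymatrix{ (A,\mathfrak m,k) \ar[r]^u \ar[d] & (B,\mathfrak n,l) \ar[d] \\
(\tilde A,\tilde{\mathfrak m},\tilde k) \ar[r]^{\tilde u} & (\tilde B,\tilde{\mathfrak n},\tilde l) }}
\end{equation}
and the maps that it induces in Andr\'e--Quillen homology,
$$\alpha_n:H_n(A,B,\tilde l)\longrightarrow H_n(\tilde A,\tilde B,\tilde l).$$
When the four rings are noetherian, Majadas \cite[Theorem 1]{Ma} proved that $u$ is formally smooth, that is, $H_1(A,B,l)=0$, under the following hypotheses:
\begin{enumerate}
\item[(i)] $\Tor_i^A(\tilde A,B)=0$ for $i>0$;
\item[(ii)] $\alpha_1=0$;
\item[(iii)] the localization of $\tilde A\otimes_AB$ at the contraction of $\tilde{\mathfrak n}$ is noetherian;
\item[(iv)] $\fd_{\tilde A\otimes_AB}(\tilde B)<\infty$.
\end{enumerate}
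We remove (i), (iii) and the noetherian assumption, weaken (iv), and find all the degrees in which the resulting statement is true.

Let $p$ be $0$ or a prime. Call an integer $n\ge1$ \emph{admissible for $p$} in the following three cases:
$$p=0\text{ and $n$ is odd};\qquad p=2\text{ and }n\le3;\qquad p>2,\ n\text{ is odd and }n<2p.$$

\noindent\textbf{Theorem \ref{main}.} \emph{In any square $(*)$, suppose that some complex $M$ of $\tilde B$-modules with $M\Lo_{\tilde B}\tilde l\neq0$ satisfies $\Tor_i^{\tilde A\Lo_AB}(M,\tilde l)=0$ for $i\gg0$. Then $\alpha_n$ is injective for every $n$ admissible for the characteristic of $\tilde l$.}

\medskip
\noindent\textbf{Theorem \ref{sharp}.} \emph{In every characteristic and every degree $n\ge 1$ that is not admissible, there is a square $(*)$ with $\tilde A=A$ and $\tilde B$ flat over $B$ such that $\alpha_n=0$ and $H_n(A,B,l)\ne0$. In these degrees Theorem \ref{main} also fails for rings essentially of finite type over a field.}

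\medskip
The proof in \cite{Ma} rests on a theorem of Avramov \cite{Av82} on homomorphisms of noetherian local rings of finite flat dimension. That theorem also accounts for the odd admissible degrees when the rings are noetherian, (i) and (iii) hold, and $M=\tilde B$. The special role of characteristic $2$ already appears in Andr\'e's work \cite{An82} on flat homomorphisms of noetherian rings. The closest later result is due to Alvite, Barral and Majadas \cite[Theorem 2.1]{ABM}. They extend the lowest case of Avramov's theorem to non-noetherian rings, and this gives the case $n=1$, $M=\tilde B$ of Theorem \ref{main} for squares satisfying (i). Testing on modules follows the example of \cite{AHIY}.

Our proof plays divided powers against a nilpotence statement. This idea underlies the theorem of F\'elix and Halperin on Gottlieb groups \cite{FH} and the work of Avramov, Turner and Sch\"urg on Quillen's conjectures \cite{Av99}, \cite{Tu}, \cite{Sc}. Here it is applied after base change to the algebra $\tilde l\oplus\tilde l[n]$. The counterexamples are first built over the same algebra and then turned into flat homomorphisms of ordinary rings.

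One case is not settled here. In our flat counterexamples $\tilde B$ is not noetherian, and in those essentially of finite type $M$ is a complex. We do not know whether $\alpha_n$ is injective in the non-admissible degrees when the four rings are noetherian and (i), (iii), (iv) all hold. That question is tied to the additivity of deviations studied in \cite{An82}.

We give three applications.

\medskip
\noindent\emph{A. The relative Frobenius.} By theorems of Radu and Andr\'e \cite{Ra}, \cite{An93}, a homomorphism $u$ of noetherian $\mathbb F_p$-algebras is regular if and only if its relative Frobenius is flat. Finite flat dimension of the relative Frobenius is known to suffice if $u$ is flat (Dumitrescu \cite{Du}; see \cite{ABM} for a non-noetherian version). It also suffices if the rings are $F$-finite and $u$ has finite flat dimension (McDonald \cite{McD}; see also \cite{Ju}). We show that it always suffices (Theorem \ref{frob}). In this statement the tensor product is the ordinary one.

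\medskip
\noindent\emph{B. Rodicio's theorem and decomposition.} We obtain versions with coefficients of \cite[Theorems 15 and 17]{Ma}, the first without flatness (Corollary \ref{rod}).

\medskip
\noindent\emph{C. Complete intersection.} The descent theorem for $H_3$ in \cite[Theorem 23]{Ma} uses a restricted form of complete intersection dimension. We prove it for the usual one of \cite{AGP}, and in all admissible degrees $n\geq2$ (Theorem \ref{ci}).

\medskip
All rings are commutative. Simplicial rings are taken up to weak equivalence, and modules over them are objects of the unbounded derived category. We put $\Tor_i^C(M,N)=\pi_i(M\Lo_CN)$, and call $M$ \emph{$d$-connective} if $\pi_iM=0$ for $i<d$. For an augmented simplicial algebra $E$ over a field $k$ we write $H_n(E)=H_n(k,E,k)$ and $\Sigma E=k\Lo_Ek$. The standard facts that we use are collected in an Appendix.

\section{Formal smoothness}

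\begin{thm}\label{main}
Consider a square $(*)$ of local rings, not necessarily noetherian, and put $C=\tilde A\Lo_AB$. Suppose that there is a complex $M$ of $\tilde B$-modules such that
\begin{enumerate}
\item[(a)] $M\Lo_{\tilde B}\tilde l\ne0$;
\item[(b)] $\Tor_i^C(M,\tilde l)=0$ for all $i\gg0$.
\end{enumerate}
Then $\alpha_n$ is injective for every $n$ admissible for the characteristic of $\tilde l$.
\end{thm}

Conditions (a) and (b) hold for any nonzero finite $\tilde B$-module of finite flat dimension over $C$. For the proof we need two lemmas. In both, $k$ is a field of characteristic $p\geq0$.

\begin{lem}\label{nil}
Let $\Lambda\to E$ be a homomorphism of augmented simplicial $k$-algebras with $\pi_0E=k$. Suppose that there is an $E$-module $N$ with $N\Lo_Ek\ne0$ and $\pi_i(N\Lo_\Lambda k)=0$ for $i\gg0$. Then the kernel $J$ of $\pi_*\Sigma\Lambda\to\pi_*\Sigma E$ is a nilpotent ideal.
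\end{lem}

\begin{proof}
Put $F=E\Lo_\Lambda k$ and $T=\Sigma\Lambda$. The three squares of the diagram
$$\xymatrix{\Lambda\ar[r]\ar[d]&E\ar[r]\ar[d]&k\ar[d]\\
k\ar[r]&F\ar[r]\ar[d]&T\ar[d]\\
&k\ar[r]&\Sigma E}$$
are homotopy pushouts. Hence $k\Lo_FT\simeq\Sigma E$ as $T$-algebras, and so $J$ annihilates $\pi_*(k\Lo_FT)$.

Let $X$ be an $F$-module with homotopy in only $s$ degrees. Since $\pi_0F=k$, its Postnikov filtration has $s$ layers, each a direct sum of copies of a shift of $k$. Therefore $J^s$ annihilates $\pi_*(X\Lo_FT)$.

The $F$-module $X=N\Lo_\Lambda k=N\Lo_EF$ is the homotopy colimit of its truncations $\tau_{\ge-r}X$, and by hypothesis each of these has homotopy in finitely many degrees. Thus every element of $\pi_*(X\Lo_FT)$ is annihilated by a power of $J$. On the other hand,
$$X\Lo_FT\simeq N\Lo_ET\simeq(N\Lo_Ek)\otimes_kT,$$
so $\pi_*(X\Lo_FT)$ is a nonzero free $\pi_*T$-module. A power of $J$ that annihilates one of its basis elements is zero.
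\end{proof}

The second lemma is a simplicial version of the comparison, due to Quillen and Andr\'e, between $\Tor$ and cotangent homology in low degrees.

\begin{lem}\label{prim}
Let $E$ be a simplicial $k$-algebra with $\pi_0E=k$, and let $z\in\pi_d\Sigma E$, $d>0$, be a primitive element whose image in $H_d(\Sigma E)$ is zero. If $p=0$ or $d\le2p$, then $z=0$.
\end{lem}

\begin{proof}
Let $U$ be a cofibrant model of $\Sigma E$, with augmentation ideal $I$, and put $V=I/I^2$. Then $V$ is $2$-connective (Appendix 3). So $I^w$ is $2w$-connective for all $w\geq 1$ (Appendix 4).

If $p=0$, put $s=d+1$ and $m=2$. If $p>0$, put $s=p$ and let $m>0$ be a primitive root modulo $p$. In both cases $m^w\ne m$ in $k$ for $2\le w<s$. Let $\psi:U\to U$ represent the $m$-fold sum of the identity of the cogroup $\Sigma E$. Since $z$ is primitive, $\psi(z)=mz$. On $V$ the map $\psi$ is homotopic to multiplication by $m$, so it acts as $m^w$ on the homotopy of $I^w/I^{w+1}=\Sym^wV$. Hence $\prod_{2\le w<s}(\psi-m^w)$ annihilates $\pi_d(I^2/I^s)$.

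By hypothesis, the image $\bar z$ of $z$ in $\pi_d(I/I^s)$ comes from $\pi_d(I^2/I^s)$. Thus $\prod_{2\le w<s}(m-m^w)\,\bar z=0$, so $\bar z=0$ and $z$ comes from $\pi_d(I^s)$. This group is zero unless $p>0$ and $d=2p$.

In that case $\pi_{2p}(I^p)=\pi_{2p}(\Sym^pV)=\Gamma^p(\pi_2U)$. So $z$ is the image of some $z'\in\Gamma^p(\pi_2U)$ under the map defined by the divided powers of $\pi_*U$ (Appendix 4, 5). The elements of $\pi_2U$ are primitive, since $\pi_1U=0$. Therefore the component in $(\pi_2U)^{\otimes p}$ of the $p$-fold coproduct of $z$ is the image of $z'$ under the canonical injection $\Gamma^p(\pi_2U)\to(\pi_2U)^{\otimes p}$. This component vanishes because $z$ is primitive. Hence $z'=0$.
\end{proof}

\begin{prop}\label{inj}
Let $R\to C\to D\to k$ be homomorphisms of simplicial rings, where $k$ is a field of characteristic $p\ge0$. Suppose that there is a $D$-module $M$ with $M\Lo_Dk\ne0$ and $\Tor_i^C(M,k)=0$ for $i\gg0$. Then $H_n(R,C,k)\to H_n(R,D,k)$ is injective for every $n$ admissible for $p$.
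\end{prop}

\begin{proof}
Suppose that $a\ne0$ lies in the kernel.

\emph{Step 1: base change.} Let $\Lambda=k\oplus k[n]$ be the trivial square-zero extension, so that $H_n(\Lambda)=k$. Choose a linear form on $H_n(R,C,k)$ that does not vanish at $a$. By Appendix 1, it is induced by a homomorphism of $R$-algebras $C\to\Lambda$ over $k$. Put
$$E=D\Lo_C\Lambda,\qquad N=M\Lo_DE.$$
Then $\Lambda\to E$ is a homomorphism of augmented $k$-algebras, and we have a commutative square
$$\xymatrix{H_n(R,C,k)\ar[r]\ar[d]&H_n(R,D,k)\ar[d]\\H_n(\Lambda)\ar[r]&H_n(E).}$$
The image of $a$ generates $H_n(\Lambda)$. Moreover $N\Lo_Ek\simeq M\Lo_Dk$ and $N\Lo_\Lambda k\simeq M\Lo_Ck$. Thus:
\begin{enumerate}
\item[(1)] $H_n(\Lambda)\to H_n(E)$ is zero;
\item[(2)] $N\Lo_Ek\ne0$;
\item[(3)] $\pi_i(N\Lo_\Lambda k)=0$ for $i\gg0$.
\end{enumerate}

\emph{Step 2: we may assume $\pi_0E=k$.} Write $E$ as a filtered colimit of finitely presented simplicial $\Lambda$-algebras. Condition (1) already holds for one of them, say $E'$. Regard $N$ as an $E'$-module. Condition (3) is unchanged, and (2) persists because
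$$N\Lo_Ek\simeq(N\Lo_{E'}k)\Lo_{E\Lo_{E'}k}k.$$
So we may assume that the kernel of $\pi_0E\to k$ is generated by finitely many elements. They define a homomorphism $k[X_1,\dots,X_r]\to E$. Replace $E$ by $E\Lo_{k[X]}k$ and $N$ by $N\Lo_{k[X]}k$. Then (1) persists, the module in (2) is unchanged, and $N\Lo_\Lambda k$ is replaced by its tensor product with a finite Koszul complex. So (1)--(3) still hold, and now $\pi_0E=k$.

\emph{Step 3: the contradiction.} By the bar construction, $\pi_i\Sigma\Lambda=0$ for $0<i\le n$ and $\pi_{n+1}\Sigma\Lambda=k$. A generator $y$ of this group is primitive for degree reasons. Its image in $\pi_{n+1}\Sigma E$ is therefore primitive, and by (1) it vanishes in $H_{n+1}(\Sigma E)=H_n(E)$. Since $p=0$ or $n+1\le2p$, Lemma \ref{prim} shows that $y$ belongs to the kernel $J$ of $\pi_*\Sigma\Lambda\to\pi_*\Sigma E$.

Since $n+1$ is even or $p=2$, the divided powers $\gamma_i(y)$ are defined (Appendix 5). By naturality they lie in $J$ for $i\ge1$. They are nonzero, because the $i$-fold coproduct of $\gamma_i(y)$ has component $y^{\otimes i}$ in $(\pi_{n+1}\Sigma\Lambda)^{\otimes i}$. If $p=0$, then $y^i=i!\,\gamma_i(y)\ne0$ for all $i$. If $p>0$, then for all $s$ the product $\gamma_1(y)\gamma_p(y)\cdots\gamma_{p^s}(y)$ is a nonzero scalar multiple of $\gamma_{1+p+\dots+p^s}(y)$. In either case $J$ is not nilpotent, which contradicts Lemma \ref{nil}.
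\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Appendix 1, $H_n(A,B,\tilde l)=H_n(\tilde A,C,\tilde l)$. Apply Proposition \ref{inj} to $\tilde A\to C\to\tilde B\to\tilde l$.
\end{proof}

\begin{cor}\label{smooth}
Under the hypotheses of Theorem \ref{main}, if $\alpha_1=0$ then $H_1(A,B,l)=0$. If moreover $A$ and $B$ are noetherian, then $u$ is formally smooth.
\end{cor}

\begin{proof}
The integer $1$ is admissible for every $p$, and $H_1(A,B,\tilde l)=H_1(A,B,l)\otimes_l\tilde l$. For the last assertion use Appendix 2.
\end{proof}

\begin{rem}
In the noetherian case of the corollary $u$ is flat, so condition (i) of \cite[Theorem 1]{Ma} has become part of the conclusion. For this the tensor product must be derived. If $A$ is noetherian and not a field, and $\tilde A=B=\tilde B=k$, then (ii)--(iv) hold but $u$ is not formally smooth.
\end{rem}

\noindent\emph{Applications}

\medskip
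\noindent\emph{A. The relative Frobenius.}

Let $\phi$ denote the endomorphism $a\mapsto a^{p^e}$ of an $\mathbb F_p$-algebra, for a fixed $e\ge1$. We write ${}^\phi\!A$ for $A$ regarded as an $A$-algebra through $\phi$.

\begin{thm}\label{frob}
A homomorphism $u:A\to B$ of noetherian $\mathbb F_p$-algebras is regular if and only if ${}^\phi\!B$ has finite flat dimension over ${}^\phi\!A\otimes_AB$.
\end{thm}

\begin{proof}
If $u$ is regular, the relative Frobenius is flat by \cite{Ra}, \cite{An93}. For the converse, note that the hypothesis localizes. So we may assume that $u$ is local, and we must prove that it is formally smooth. Consider the square $(*)$ with $\tilde A={}^\phi\!A$ and $\tilde B={}^\phi\!B$, and put $C_0=\tilde A\otimes_AB$. The map $\alpha_1$ factors as
$$H_1(A,B,\tilde l)\longrightarrow H_1(\tilde A,C_0,\tilde l)\longrightarrow H_1(\tilde A,\tilde B,\tilde l).$$
The first arrow is surjective by Appendix 1, and the second is injective by Proposition \ref{inj}. Also $\alpha_1=0$, since $\phi$ acts degreewise on a simplicial resolution of $B$ over $A$ and kills differentials. Hence $H_1(\tilde A,C_0,\tilde l)=0$.

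Put $\bar B=B/\mathfrak mB$. By Appendix 1, the space $H_1(k,\bar B,\tilde l)=H_1(\tilde k,\tilde k\otimes_{\tilde A}C_0,\tilde l)$ is a quotient of $H_1(\tilde A,C_0,\tilde l)$. So $\bar B$ is formally smooth over $k$. By \cite[$0_{\rm IV}$ 19.7.1, 19.7.2]{EGA} there is a complete noetherian local $A$-algebra $A'$, flat and formally smooth, with $A'/\mathfrak mA'=\hat B/\mathfrak m\hat B$. By formal smoothness this identification lifts to a homomorphism of $A$-algebras $A'\to\hat B$. It is surjective by completeness, and its kernel $I$ lies in $\mathfrak mA'$. It suffices to prove that $I=0$.

Put $C'=\tilde A\otimes_AA'$. This ring is local, since $A\to\tilde A$ is a universal homeomorphism on spectra. We have $C'/IC'=C_0\otimes_B\hat B$. Since $H_*(B,\hat B,\tilde l)=0$, flat base change and the Jacobi--Zariski sequence give $H_1(\tilde A,C'/IC',\tilde l)=H_1(\tilde A,C_0,\tilde l)=0$. In the exact sequence
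$$H_1(\tilde A,C'/IC',\tilde l)\longrightarrow IC'\otimes_{C'}\tilde l\longrightarrow\Omega_{C'|\tilde A}\otimes_{C'}\tilde l$$
the second arrow is zero, because $I\subset\mathfrak mA'$. The ideal $IC'$ is finitely generated, so $IC'=0$ by Nakayama's lemma.

This has two consequences. First, applying $C'\to{}^\phi\!A'$ we get $\phi(I)=0$, so $I$ is nilpotent. Second, $C_0\otimes_B\hat B=C'$ is flat over $\tilde A$, and hence so is $C_0$, by faithful flatness of $B\to\hat B$. Therefore
$$\fd_A\hat B\le\fd_AB=\fd_{\tilde A}\tilde B\le\fd_{C_0}\tilde B<\infty.$$
As $A\to A'$ is flat with regular closed fiber, it follows that $\pd_{A'}(A'/I)<\infty$ \cite[Lemma 3.2]{AFH}. A nonzero ideal of finite projective dimension in a noetherian local ring contains a nonzerodivisor \cite[Corollary 1.4.7]{BH}. Since $I$ is nilpotent, $I=0$.
\end{proof}

\noindent\emph{B. Rodicio's theorem and decomposition.}

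\begin{cor}\label{rod}
A local homomorphism $u:A\to B$ of noetherian local rings is formally smooth in each of the following cases.
\begin{enumerate}
\item[(a)] Some nonzero finite $B$-module has finite flat dimension over $B\Lo_AB$.
\item[(b)] There is a local homomorphism $v:B\to D$ of noetherian local rings such that $vu$ is formally smooth and some nonzero finite $D$-module has finite flat dimension over $B$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Corollary \ref{smooth}, with $\tilde A=\tilde B=B$ in case (a) and with $\tilde A=A$, $\tilde B=D$ in case (b). In both cases the target of $\alpha_1$ is zero.
\end{proof}

When $u$ is flat and the module is $B$ itself, (a) is Rodicio's theorem \cite{Ro}.

\section{The remaining degrees}

In this section $k$ is a field of characteristic $p\ge0$, and $n\geq1$ is not admissible for $p$. Thus either $n$ is even and $p\ne2$, or $p>0$ and $n\ge2p$. In particular $n\ge2$.

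\begin{thm}\label{sharp}
Let $A=\tilde A=k[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$. For each of the following conditions there is a square $(*)$ satisfying it, with all residue fields equal to $k$, in which $\alpha_n$ is not injective.
\begin{enumerate}
\item[(a)] $\tilde B$ is flat over $B$, and $\alpha_n=0$.
\item[(b)] $\tilde B$ is flat over $B$, and $B$ is essentially of finite type over $k$.
\item[(c)] $B$ and $\tilde B$ are essentially of finite type over $k$, and some complex $M$ of $\tilde B$-modules with nonzero homology of finite length has $\fd_BM<\infty$.
\end{enumerate}
\end{thm}

In all three cases the hypotheses of Theorem \ref{main} are satisfied. We first construct simplicial examples. The first of them imitates the Hopf fibration $S^3\to S^2$.

\begin{lem}\label{ex}
Let $\Lambda=k\oplus k[n]$. There is a homomorphism $\Lambda\to E$ of simplicial $k$-algebras such that $\pi_0E=k$, the $\Lambda$-module $E$ is perfect, and $H_n(\Lambda)\to H_n(E)$ is zero.
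\end{lem}

\begin{proof}
Let $W$ be the simplicial vector space corresponding to $k[n]$, so that $\Lambda=\Sym(W)/(\Sym^2W)$.

\emph{Case 1: $n$ is even and $p\ne2$.} Embed $W$ in a contractible simplicial vector space $W'$, and put $W''=W'/W\simeq k[n+1]$. Let
$$E=\Sym(W')/(\Sym^2W,\Sym^3W')=k\oplus W'\oplus(\Sym^2W'/\Sym^2W).$$
The $\Lambda$-submodules
$$0\subset\Lambda\subset k\oplus W'\oplus(WW'/\Sym^2W)\subset E$$
have successive quotients $\Lambda$, $\Lambda\otimes_kW''\simeq\Lambda[n+1]$ and $\Sym^2W''$. The last is contractible, since $n+1$ is odd and $p\ne2$ (Appendix 6). So $E$ is perfect, and $\pi_0E=k$. The map $\pi_n\Lambda\to\pi_nE$ factors through $\pi_nW'=0$. Since $\pi_n\Lambda\to H_n(\Lambda)$ is bijective, $H_n(\Lambda)\to H_n(E)$ is zero.

\emph{Case 2: $p>0$ and $n\ge2p$.} Put $j=n-2p+2\ge2$. Let $G=\Sym(k[j])$, graded by the weights $G_w=\Sym^w(k[j])$, and let $x$ generate $\pi_jG_1$. By Appendix 6, $\pi_*G_i$ is spanned by $x^i$ for $0\le i<p$, while $G_p$ is $n$-connective and $\pi_nG_p$ has a basis consisting of one element $\delta$.

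Let $0\le i<p$. The multiplication $G_i\otimes_kG_p\to G_{p+i}$ is split by the comultiplication, because $\binom{p+i}{i}\equiv1\pmod p$. So $G_{p+i}$ is $(n+ij)$-connective, and $\pi_{n+ij}G_{p+i}$ is spanned by $x^i\delta$.

We claim that $x^i\delta\ne0$ whenever $x^i\ne0$. If $j=2$, then $\pi_*G$ is the free divided power algebra on $x$, we can take $\delta=\gamma_p(x)$, and the claim is clear. If $j>2$, then $\delta$ is primitive in the Hopf algebra $\pi_*G$, because $G_a\otimes_kG_{p-a}$ is $pj$-connective for $0<a<p$, and $pj>n$. Hence the component of weight $(i,p)$ of the coproduct of $x^i\delta$ is $x^i\otimes\delta$, and the claim follows.

We now work modulo the weights $\ge2p$. For $i=0,\dots,p-1$ in turn, kill the homotopy of weight $p+i$ in degrees $>n+ij$ by adjoining simplicial variables of weight $p+i$ and degrees $d\ge n+ij+2$. Such a variable does not change the weights below $p+i$. In weight $p+i'$, with $i\le i'<p$, its adjunction has cofiber $G_{i'-i}[d]$. This is $(n+i'j+2)$-connective, so the homotopy in degrees $\le n+i'j$ is unchanged. We obtain a graded simplicial $G$-algebra $E$, zero in weights $\ge2p$, such that $\pi_*E$ has the basis
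$$\{x^i,\ x^i\delta\ :\ 0\le i<p,\ x^i\ne0\}.$$

Represent $\delta$ by a map $W\to G_p$. The composite $\Sym(W)\to G\to E$ kills $\Sym^2W$, which lands in weight $2p$. So it induces $\Lambda\to E$. By the description above, $\pi_*E$ is a free $\pi_*\Lambda$-module of finite rank, and thus $E$ is perfect. Finally, $H_n(\Sym W)\to H_n(\Lambda)$ is bijective, while $H_n(\Sym W)\to H_n(E)$ factors through $H_n(G)$, which is zero as $n\ne j$.
\end{proof}

To pass to ordinary rings we iterate a derived form of the dilatation, or N\'eron blow-up.

\begin{lem}\label{flat}
Let $A\to B$ be a ring homomorphism, $E$ a simplicial $B$-algebra with $\fd_BE<\infty$, and $E\to k$ a homomorphism. There are a flat $B$-algebra $S$ and a homomorphism of simplicial $B$-algebras $S\to E$ such that $H_i(A,S,k)\to H_i(A,E,k)$ is injective for all $i\ge1$.
\end{lem}

\begin{proof}
We use induction on $d=\fd_BE$. If $d=0$, then $E$ is equivalent to the flat $B$-algebra $\pi_0E$.

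Let $d>0$. Choose a polynomial $B$-algebra $P$ and a homomorphism $P\to E$ surjective on $\pi_0$. Its homotopy fiber $I$ is $0$-connective, and $\fd_BI\le d-1$. Let $t$ be a variable, and form the homotopy pullback of simplicial $B[t]$-algebras
$$\xymatrix{E'\ar[r]\ar[d]&P[t,t^{-1}]\ar[d]\\E[t]\ar[r]&E[t,t^{-1}].}$$
The right-hand map is surjective on $\pi_0$, so this is also a homotopy pullback of modules. Computing it for each power of $t$, we get an equivalence of $B$-modules
$$E'\simeq\bigoplus_{r\ge0}P\,t^r\ \oplus\ \bigoplus_{r<0}I\,t^r.$$
Hence $\fd_BE'\le d-1$.

The fiber of $E'\to E[t]$ is $I[t,t^{-1}]$, on which $t$ is invertible. So setting $t=0$ gives a homomorphism $E'\to E$ and an equivalence $E'\Lo_{B[t]}B\simeq E$. By base change, $H_{i+1}(E',E,k)=H_{i+1}(B[t],B,k)=0$ for $i\ge1$. The Jacobi--Zariski sequence shows that $H_i(A,E',k)\to H_i(A,E,k)$ is injective for $i\ge1$. Now apply the induction hypothesis to $E'$.
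\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X$ be the local cohomology module $H^n_{\mathfrak m}(A)$ in case (a), and let $X=k$ in cases (b) and (c). Let $B=A\oplus X$ be the trivial square-zero extension. Then
$$\Lambda_0:=B\Lo_Ak=k\oplus(X\Lo_Ak)$$
is a trivial square-zero extension too. In case (a) we have $X\Lo_Ak\simeq k[n]$, by the \v Cech resolution of $X$. In the other cases $k[n]$ is a direct summand of $X\Lo_Ak$, since $\Tor^A_n(k,k)=k$. So $\Lambda=k\oplus k[n]$ is an algebra retract of $\Lambda_0$, and $\Lambda\simeq\Lambda_0$ in case (a). Let
$$0\ne a\in H_n(\Lambda_0)=H_n(A,B,k)$$
be the image of a generator of $H_n(\Lambda)$. In case (a) it spans this space.

Take $E$ from Lemma \ref{ex} and put $E_0=\Lambda_0\Lo_\Lambda E$. It is perfect over $\Lambda_0$, and $\Lambda_0$ is a Koszul complex over $B$. So $\fd_BE_0<\infty$. The class $a$ vanishes in $H_n(k,E_0,k)$. Since $n\ge2$ and $A$ is regular, $H_n(A,k,k)=0$, and so $H_n(A,E_0,k)\to H_n(k,E_0,k)$ is injective. Hence $a$ vanishes in $H_n(A,E_0,k)$.

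By Lemma \ref{flat} there is a flat $B$-algebra $S$, mapping to $E_0$, such that $a$ vanishes in $H_n(A,S,k)$. For (a) and (b), let $\tilde B$ be the localization of $S$ at the kernel of $S\to k$.

For (c), choose a finitely generated $B$-subalgebra $S_0\subset S$ such that $a$ already vanishes in $H_n(A,S_0,k)$. Let $\tilde B$ be its localization at the kernel of $S_0\to k$. As $\pi_0E_0=\pi_0\Lambda_0$ is local, $S_0\to E_0$ extends to $\tilde B$. Take $M=E_0$. Its homology is nonzero, and it is finite-dimensional over $k$ because that of $\Lambda_0$ is.
\end{proof}

\begin{rem}
In characteristic $0$, Theorem \ref{main} fails in degree $2$ even for noetherian rings and $M=\tilde B$, in a square that is not Tor-independent. Take $A=k[x,y]_{(x,y)}/(xy)$, $\tilde A=A/(y)$, $B=A/(x)$ and $\tilde B=k$. Then $\pi_0C=k$. The space $H_*(C)$ is the homology of the cone of a map inducing $H_*(A)\to H_*(\tilde A)\oplus H_*(B)$, so it is $k$, in degree $2$. Hence $C\simeq\Sym(k[2])$ and $k\Lo_Ck\simeq k\oplus k[3]$. However, $H_2(A,B,k)=k$ and $H_2(\tilde A,\tilde B,k)=0$.
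\end{rem}

\section{Complete intersection}

Let $\omega:C\to D$ be a local homomorphism of noetherian local rings. Following \cite{AGP} and \cite[Section 2]{Ma}, we write $\text{CI-dim}(\omega)<\infty$ if there are local homomorphisms of noetherian local rings as follows:
\begin{itemize}
\item a factorization $C\to R\to\hat D$, with $C\to R$ flat with regular closed fiber and $R\to\hat D$ surjective;
\item a flat homomorphism $R\to R'$ and a surjection $Q\to R'$ with kernel generated by a regular sequence, such that $\pd_Q(R'\otimes_R\hat D)<\infty$.
\end{itemize}
In \cite[Theorem 23]{Ma}, which treats $n=3$, the closed fiber of $R\to R'$ is required to be a complete intersection. The proof below uses no condition on either closed fiber.

\begin{thm}\label{ci}
Let $(*)$ be a square of noetherian local rings satisfying conditions {\rm(i)} and {\rm(iii)} of the introduction, and let $C$ be the local ring in {\rm(iii)}. If $\text{\rm CI-dim}(C\to\tilde B)<\infty$, then $\alpha_n$ is injective for every admissible $n\ge2$. In particular, $\alpha_3=0$ implies $H_3(A,B,l)=0$, in any characteristic.
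\end{thm}

\begin{proof}
Use the notation above with $D=\tilde B$. Put $D'=R'\otimes_R\hat D$, and take homology with coefficients in its residue field $l'$. By Proposition \ref{inj}, the maps
$$H_n(\mathbb Z,C,l')\to H_n(\mathbb Z,R',l')\quad\text{and}\quad H_n(\mathbb Z,Q,l')\to H_n(\mathbb Z,D',l')$$
are injective. Since $H_i(Q,R',l')=0$ for $i\ge2$, the map $H_n(\mathbb Z,Q,l')\to H_n(\mathbb Z,R',l')$ is bijective. So $H_n(\mathbb Z,C,l')\to H_n(\mathbb Z,D',l')$ is injective, and hence so is $H_n(\mathbb Z,C,l')\to H_n(\mathbb Z,\tilde B,l')$.

Thus the connecting map $H_{n+1}(C,\tilde B,l')\to H_n(\mathbb Z,C,l')$ is zero. The connecting map $H_{n+1}(C,\tilde B,l')\to H_n(\tilde A,C,l')$ factors through it, so it is zero as well. Therefore $H_n(A,B,l')=H_n(\tilde A,C,l')\to H_n(\tilde A,\tilde B,l')$ is injective.
\end{proof}

\appendix
\section{Facts on simplicial rings and Andr\'e--Quillen homology}

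General references are \cite{An74}, \cite{Qu}, \cite{Il} and \cite[Chapter 25]{Lu}. Here $k$ is a field of characteristic $p\ge0$.

\medskip
1. For homomorphisms of simplicial rings $R\to C\to k$, put $H_n(R,C,k)=\pi_n(\mathbb L_{C|R}\Lo_Ck)$. These spaces commute with filtered colimits, are unchanged by localization, and fit into Jacobi--Zariski exact sequences. Linear forms on $H_n(R,C,k)$ correspond to homotopy classes of $R$-algebra homomorphisms $C\to k\oplus k[n]$ over $k$.

For any $R\to R'\to k$ one has $H_n(R,C,k)=H_n(R',R'\Lo_RC,k)$. For ordinary rings, $H_1(R,C,k)\to H_1(R',R'\otimes_RC,k)$ is surjective, because $\mathbb L_{\pi_0D|D}$ is $2$-connective for every simplicial ring $D$.

\medskip
2. A local homomorphism $A\to(B,\mathfrak n,l)$ of noetherian local rings is formally smooth for the $\mathfrak n$-adic topology exactly when $H_1(A,B,l)=0$ \cite[16.17]{An74}, and it is then flat. A homomorphism of noetherian rings is regular exactly when all its localizations are formally smooth \cite[$0_{\rm IV}$ 19.7.1, 22.5.8]{EGA}. Also $H_*(B,\hat B,l)=0$, by \cite[10.18]{An74}.

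\medskip
3. For an augmented simplicial $k$-algebra $E$, the algebra $\Sigma E$ is its suspension among augmented algebras. It is therefore a cogroup up to homotopy, $\pi_*\Sigma E$ is a Hopf algebra, and $H_{i+1}(\Sigma E)=H_i(E)$, all naturally in $E$. The $m$-fold sum of the identity of $\Sigma E$ is the $m$-fold coproduct followed by the product. It acts as $m$ on $H_*(\Sigma E)$.

\medskip
4. Let $U$ be a cofibrant augmented simplicial $k$-algebra with augmentation ideal $I$. Then $H_*(U)=\pi_*(I/I^2)$ and $I^w/I^{w+1}=\Sym^w(I/I^2)$. If $\pi_0I=0$, then $I^w$ is $w$-connective \cite[Theorem 6.12]{Qu}.

For a simplicial vector space $V$ there is an equivalence $\Sym^w(V[2])\simeq\Gamma^w(V)[2w]$ \cite[I.4.3.2.1]{Il}. Consequently, if $\pi_0I=0$ and $I/I^2$ is $2$-connective, then $I^w$ is $2w$-connective and $\pi_{2w}(I^w)=\Gamma^w(\pi_2U)$.

\medskip
5. The homotopy of a simplicial $k$-algebra has natural divided powers $\gamma_i$ on the elements of even degree $\ge2$, and on all elements of degree $\ge2$ if $p=2$ (\cite[Expos\'es 7, 8]{Ca}; see also \cite{Go}). They satisfy
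$$\gamma_0(y)=1,\qquad\gamma_1(y)=y,\qquad\gamma_a(y)\gamma_b(y)=\binom{a+b}{a}\gamma_{a+b}(y),$$
$$\gamma_i(y+z)=\sum_{a+b=i}\gamma_a(y)\gamma_b(z).$$
For a vector space $V$, they identify $\pi_*\Sym(V[2])$ with the free divided power algebra on $V$.

\medskip
6. Let $x$ generate $\pi_j(k[j])$. If $i!\ne0$ in $k$, then $\Sym^i(k[j])$ is a retract of $k[j]^{\otimes i}$. Its homotopy is therefore spanned by $x^i$, and it vanishes if $j$ is odd and $i\ge2$.

If $p>0$ and $j\ge2$, then $\Sym^p(k[j])\simeq\Gamma^p(k[j-2])[2p]$ is $(j+2p-2)$-connective, with one-dimensional homotopy in that degree. Indeed, the normalized complex of $\Gamma^p(k[j-2])$ begins with $\Gamma^p(k)=k$ in degree $j-2$. The boundaries there are sums of products of lower divided powers, and these vanish in characteristic $p$.

\begin{thebibliography}{AHIY}

\bibitem[ABM]{ABM} S. Alvite, N. G. Barral and J. Majadas, \emph{Formally regular rings and descent of regularity}, arXiv:2207.04450.

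\bibitem[An1]{An74} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Springer, 1974.

\bibitem[An2]{An82} M. Andr\'e, \emph{Le caract\`ere additif des d\'eviations des anneaux locaux}, Comment. Math. Helv. 57 (1982).

\bibitem[An3]{An93} M. Andr\'e, \emph{Homomorphismes r\'eguliers en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993).

\bibitem[Av1]{Av82} L. L. Avramov, \emph{Descente des d\'eviations par homomorphismes locaux et g\'en\'eration des id\'eaux de dimension projective finie}, C. R. Acad. Sci. Paris S\'er. I Math. 295 (1982).

\bibitem[Av2]{Av99} L. L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999).

\bibitem[AFH]{AFH} L. L. Avramov, H.-B. Foxby and B. Herzog, \emph{Structure of local homomorphisms}, J. Algebra 164 (1994).

\bibitem[AGP]{AGP} L. L. Avramov, V. N. Gasharov and I. V. Peeva, \emph{Complete intersection dimension}, Publ. Math. IH\'ES 86 (1997).

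\bibitem[AHIY]{AHIY} L. L. Avramov, M. Hochster, S. B. Iyengar and Y. Yao, \emph{Homological invariants of modules over contracting endomorphisms}, Math. Ann. 353 (2012).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Ca]{Ca} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).

\bibitem[Du]{Du} T. Dumitrescu, \emph{Regularity and finite flat dimension in characteristic $p>0$}, Comm. Algebra 24 (1996).

\bibitem[FH]{FH} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. 273 (1982).

\bibitem[Go]{Go} P. G. Goerss, \emph{On the Andr\'e--Quillen cohomology of commutative $\mathbb F_2$-algebras}, Ast\'erisque 186 (1990).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie}, Publ. Math. IH\'ES 20 (1964).

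\bibitem[Il]{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Ju]{Ju} J. L. Judd, \emph{Betti and Bass numbers of relative Frobenius maps}, arXiv:2608.21275.

\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral algebraic geometry}, preprint, 2018.

\bibitem[Ma]{Ma} J. Majadas, \emph{A descent theorem for formal smoothness}, arXiv:1209.5055.

\bibitem[McD]{McD} P. M. McDonald, \emph{Homological properties of the relative Frobenius morphism}, arXiv:2401.01880.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970.

\bibitem[Ra]{Ra} N. Radu, \emph{Une classe d'anneaux noeth\'eriens}, Rev. Roumaine Math. Pures Appl. 37 (1992).

\bibitem[Ro]{Ro} A. G. Rodicio, \emph{Smooth algebras and vanishing of Hochschild homology}, Comment. Math. Helv. 65 (1990).

\bibitem[Sc]{Sc} T. Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208.

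\bibitem[Tu]{Tu} J. M. Turner, \emph{On simplicial commutative algebras with vanishing Andr\'e--Quillen homology}, Invent. Math. 142 (2000).

\end{thebibliography}

\end{document}
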